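\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\subjclass[2020]{11J71; 11B57; 11L07}
\keywords{gap distribution; Farey fractions; affine lattices}

\begin{document}

\title{Gap distribution of $\sqrt n \bmod 1$ and the square roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies and McMullen deduced from Ratner's measure classification that the rescaled gaps of $\sqrt n \bmod 1$ have a limiting density. Later proofs rest on Weil's bound or on the circle method. We give a short elementary proof. A Farey dissection reduces the theorem to cancellation in one exponential sum. This cancellation follows from Parseval's identity, because a typical modulus has many square roots of unity.
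\end{abstract}

\maketitle

\section{Introduction}

For non-integer $\alpha>0$ the sequence $n^\alpha$ is uniformly distributed modulo one, but little is known about it at the scale of the mean spacing. Its gaps are conjectured to be exponentially distributed unless $\alpha=\frac12$, and the pair correlation is known to agree with this prediction for small $\alpha$ \cite{RS}. In the exceptional case $\alpha=\frac12$, Elkies and McMullen \cite{EM} determined the gap distribution and found that it is not exponential.

Their proof encodes the points near a given $x$ in an affine lattice, and uses Ratner's theorem to show that this lattice equidistributes as $x$ varies. Browning and Vinogradov \cite{BV}, building on Str\"ombergsson \cite{St}, obtained the equidistribution with a power saving. They use Fourier analysis on the space of affine lattices, the equidistribution of closed horocycles, and exponential sum bounds of Weil and of Cochrane and Zheng. Radziwi\l\l\ and Technau \cite{RT} avoid homogeneous spaces. They apply Jutila's circle method with specially factorable moduli, transform a smoothed counting function by two Poisson summations, and compute all its moments with the help of Weyl differencing. See also \cite{M26}, and Sinai's note \cite{Si}, which we have not been able to consult.

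We give an elementary proof of the theorem in the form stated in \cite{RT}, including the existence of a density.

\begin{theorem}\label{thm}
Let $s_{N,N}\le\dots\le s_{2N,N}$ be the fractional parts of $\sqrt n$, $N\le n\le 2N$, listed with multiplicity. There is a probability density $P$ on $[0,\infty)$, with $P\le1$, such that for every bounded continuous $f$,
\[
\lim_{N\to\infty}\frac1N\sum_{N\le n<2N} f\big(N(s_{n+1,N}-s_{n,N})\big)=\int_0^\infty f(g)P(g)\,dg .
\]
\end{theorem}

The proof needs no ergodic theory, spectral theory, algebraic geometry or stationary phase. It also covers the range $n\le N$ of \cite{EM}, and it identifies $P$ as the second derivative of an explicit integral. We do not evaluate that integral, and we prove no rate of convergence.

\subsection{Notations and conventions}
We put $M=\sqrt N$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and $|S|$ is the Lebesgue measure of a set $S$. As usual, $\mu$ is the M\"obius function, $\tau(q)$ counts the divisors of $q$, and $\omega(q)$ counts its distinct prime factors. We use the following textbook facts \cite{HW,Bi}.
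\begin{enumerate}
\item[(i)] Two reduced fractions $a/q<a'/q'$ with $1\le q,q'\le M$ are neighbours among the fractions of denominator at most $M$ if and only if $a'q-aq'=1$ and $q+q'>M$.
\item[(ii)] For a fixed rectangle $R$, the dilate $MR$ contains $(6\pi^{-2}|R|+o(1))M^2$ pairs of coprime integers.
\item[(iii)] If $Z_N\to Z$ in law, and $F$ is bounded, measurable and almost surely continuous at $Z$, then $\E F(Z_N)\to\E F(Z)$.
\end{enumerate}

\subsection{Outline of proof}
As in \cite{EM,M07,RT}, we work with the \emph{void statistic}
\[
\V(s,N):=\big|\{x\in[0,1):\ \sqrt n\notin [x,x+s/N]+\Z\ \text{ for all } N\le n\le 2N\}\big| .
\]
The following routine reduction is proved in the appendix.

\begin{prop}\label{p:gaps}
Suppose that $\V(s):=\lim_{N\to\infty}\V(s,N)$ exists for every $s\ge0$, and that
\begin{equation}\label{eq:second}
\V(\eps)-1+\eps\le\eps^2,\qquad \V(s-\eps)-2\V(s)+\V(s+\eps)\le\eps^2\qquad(0<\eps\le s).
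\end{equation}
Then Theorem \ref{thm} holds, with $P=\V''$ almost everywhere.
\end{prop}

We describe the limit by five coordinates. Let $\Omega$ be the set of $z=(u,v,t,\xi,\xi')$ with
\[
0<u,v\le 1<u+v,\qquad 0\le t\le1,\qquad \xi,\xi'\in\T,
\]
and equip it with the measure
\[
d\PP=\frac{6}{\pi^2}\,\frac{du\,dv}{uv}\,dt\,d\xi\,d\xi' .
\]
This is a probability measure, since $\int_0^1-\log(1-u)\,du/u=\pi^2/6$. We write $\E$ for its expectation. To $z$ we attach the vectors
\[
b=\Big(u,-\frac tv\Big),\qquad b'=\Big(v,\frac{1-t}{u}\Big),
\]
which have determinant one, and the lattice and affine lattice
\[
L(z)=\Z b+\Z b',\qquad \Lambda(z)=L(z)+\xi'b-\xi b' .
\]
For fixed $u,v,t$ the shift is uniformly distributed modulo $L$. Hence for every Borel set $S\subset\R^2$,
\begin{equation}\label{eq:mean}
\int_{\T^2}\#(\Lambda\cap S)\,d\xi\,d\xi'=|S| .
\end{equation}

Given $x\in[0,1)$, let $a/q\le 2x<a'/q'$ be neighbours among the fractions of denominator at most $M$. By (i),
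\[
z_N(x):=\Big(\frac qM,\ \frac{q'}M,\ q'(2qx-a),\ ax-qx^2,\ a'x-q'x^2\Big)
\]
is a point of $\Omega$. The next proposition is the main step.

\begin{prop}\label{p:equi}
If $x$ is uniformly distributed in $[0,1)$, then the law of $z_N(x)$ converges weakly to $\PP$ as $N\to\infty$.
\end{prop}

Weyl's criterion reduces this to showing that $A^2/(4Q)$ modulo one is equidistributed when the inverse of $A$ modulo $Q$ is confined to an interval. The reason is that multiplying $A$ by a square root of unity modulo $4Q$ moves the inverse but fixes $A^2$, and most $Q$ have many such roots. Lemma \ref{l:sum} makes this precise.

The points $\sqrt n$ near $x$ correspond to the points of $\Lambda(z_N(x))$ in a small perturbation of a trapezoid. For a bounded interval $J$ put
\[
T(J):=\{(r,2rw):\ 1\le r\le\sqrt2,\ w\in J\},\qquad\text{so that}\quad |T(J)|=|J| .
\]

\begin{prop}\label{p:void}
For every compact interval $J$ we have
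\[
\lim_{N\to\infty}\V(|J|,N)=\PP\big(\Lambda\cap T(J)=\emptyset\big).
\]
\end{prop}

The inequalities \eqref{eq:second}, which are needed only for the existence of a density, come from a two-point bound.

\begin{prop}\label{p:pairs}
For bounded intervals $J,J'$ we have
\[
\E\,\#\{(p,p')\in\Lambda^2:\ p\ne p',\ p\in T(J),\ p'\in T(J')\}\le|J|\,|J'| .
\]
\end{prop}

Several ingredients come from earlier work. The affine lattice, and its link with the void statistic, are due to Elkies and McMullen \cite{EM}. Coordinates of the type $(u,v,t)$ are familiar from \cite{BCZ,AC}. The unimodular change of frequency in Section \ref{s:equi} is the elementary counterpart of a step in \cite{St,BV}. The Fourier coefficients in Lemma \ref{l:sum} are, up to normalization and signs, the sums that \cite{BV} estimates by Weil's bound. The idea that the Chinese remainder theorem and a second moment can force equidistribution goes back to Hooley \cite{Ho}; see also Kowalski and Soundararajan \cite{KS}. Proposition \ref{p:pairs} is one half of a known consequence of Siegel's mean value formula \cite[Proposition A.3]{EMV}. The contribution of this paper is to combine the Farey coordinates with the symmetry argument of Lemma \ref{l:sum}. Everything we need from the papers just cited is proved below.

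\section{Preliminary Lemmas}

We first identify the lattices attached to $z_N(x)$.

\begin{lemma}\label{l:lattice}
For $x\in[0,1)$ we have
\begin{align*}
L(z_N(x))&=\Big\{\Big(\frac mM,\ M(k-2mx)\Big):\ m,k\in\Z\Big\},\\
\Lambda(z_N(x))&=\Big\{\Big(\frac{m+x}M,\ M\big(n-(m+x)^2\big)\Big):\ m,n\in\Z\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Since $a'q-aq'=1$, the coordinate $t$ of $z_N(x)$ satisfies
\begin{equation}\label{eq:t}
2qx-a=\frac{t}{q'},\qquad a'-2q'x=\frac{1-t}{q}.
\end{equation}
So the linear map $(m,k)\mapsto(m/M,\,M(k-2mx))$ sends the basis $(q,a),(q',a')$ of $\Z^2$ to $b,b'$. This is the first claim. Moreover,
\[
(a'x-q'x^2)\,(q,a)-(ax-qx^2)\,(q',a')=(x,x^2).
\]
Hence $\Lambda(z_N(x))$ is the image of $\Z^2+(x,x^2)$ under the same map. It consists of the points $((m+x)/M,\,M(k-2mx-x^2))$, and it remains to put $n=k+m^2$.
\end{proof}

Next comes the one exponential sum that we need. Fix an integer $d\ge1$. For integers $q\neq0$ and $y$, let
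\[
G_q(y):=\sum_{\substack{A\bmod 2q\\ Ay\equiv-1\ (\mathrm{mod}\ q)}}e\Big(\frac{dA^2}{4q}\Big).
\]
The sum has two terms if $y$ is coprime to $q$, and is empty otherwise. Note that $G_{-q}=\overline{G_q}$.

\begin{lemma}\label{l:sum}
If $q\ge1$ and $y$ runs over $H$ consecutive integers, then
\[
\sum_y G_q(y)\ll H\tau(q)\sqrt{d/q}+q\,2^{-\omega(q)/4},
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Expand $G_q(y)=\sum_{\ell\bmod q}c(\ell)e(\ell y/q)$. Summing geometric series gives
\begin{equation}\label{eq:complete}
\Big|\sum_yG_q(y)\Big|\le H|c(0)|+q\sum_{0<|\ell|\le q/2}\frac{|c(\ell)|}{|\ell|}.
\end{equation}
Since $|G_q|\le2$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\ell\bmod q}|c(\ell)|^2\le4 .
\end{equation}

\emph{The nonzero frequencies.} Let $K=2^{\omega(q)}$. Choose $\sigma\equiv\pm1$ modulo each odd prime power exactly dividing $4q$, and $\sigma\equiv1$ modulo the power of two exactly dividing $4q$. This produces at least $K/2$ integers $\sigma$, distinct modulo $q$, with $\sigma^2\equiv1\pmod{4q}$.

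For each of them the substitution $A\mapsto\sigma A$ shows that $G_q(\sigma y)=G_q(y)$, and therefore $c(\sigma\ell)=c(\ell)$. For $\ell\ne0$, multiplication by $\ell$ is at most $|\ell|$-to-one on $\Z/q\Z$. So at least $K/(2|\ell|)$ terms in \eqref{eq:parseval} are equal to $|c(\ell)|^2$, whence
\[
|c(\ell)|^2\le 8|\ell|/K .
\]
We use this bound for $|\ell|\le\sqrt K$. For the other $\ell$ we use Cauchy--Schwarz and \eqref{eq:parseval}. The result is
\[
\sum_{0<|\ell|\le q/2}\frac{|c(\ell)|}{|\ell|}
\ll\frac1{\sqrt K}\sum_{1\le \ell\le\sqrt K}\frac1{\sqrt\ell}+\Big(\sum_{\ell>\sqrt K}\frac1{\ell^2}\Big)^{1/2}\ll K^{-1/4}.
\]

\emph{The zero frequency.} By M\"obius inversion,
\[
c(0)=\frac1{2q}\sum_{\substack{A\bmod 4q\\ \gcd(A,q)=1}}e\Big(\frac{dA^2}{4q}\Big)
=\frac1{2q}\sum_{r\mid q}\mu(r)\sum_{B\bmod 4q/r}e\Big(\frac{drB^2}{4q/r}\Big).
\]
For positive integers $k,m$, expanding the square gives
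\[
\Big|\sum_{B\bmod m}e\Big(\frac{kB^2}m\Big)\Big|^2\le\sum_{h\bmod m}\Big|\sum_{B\bmod m}e\Big(\frac{2khB}m\Big)\Big|=m\gcd(2k,m)\le2km .
\]
Each inner sum in $c(0)$ is thus at most $\sqrt{8dq}$ in absolute value, and $|c(0)|\le\tau(q)\sqrt{2d/q}$. Inserting both estimates in \eqref{eq:complete} finishes the proof.
\end{proof}

The saving in Lemma \ref{l:sum} is enough on average over $q$.

\begin{lemma}\label{l:omega}
As $X\to\infty$ we have $\sum_{q\le X}2^{-\omega(q)/4}=o(X)$.
\end{lemma}

\begin{proof}
For fixed $D$, the summand is at most $\prod_{p\le D,\ p\mid q}2^{-1/4}$. This is a periodic function of $q$ with mean $\prod_{p\le D}\big(1-(1-2^{-1/4})/p\big)$. The mean tends to zero as $D\to\infty$, because $\sum 1/p$ diverges.
\end{proof}

\section{Proof of Proposition \ref{p:equi}}\label{s:equi}

Consider the test functions
\[
F(z)=uv\,\mathbf 1_R(u,v)\,\mathbf 1_I(t)\,e(h\xi+h'\xi'),
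\]
where $h,h'\in\Z$, $I\subset[0,1]$ is an interval, and $R$ is a rectangle whose closure lies in the open triangle $u,v<1<u+v$. Their linear combinations uniformly approximate every continuous function on $\Omega$ whose support lies over a compact subset of this triangle. We are dealing with probability measures, and $\PP$ gives full mass to the open triangle. So it suffices to prove that
\[
W_N:=\int_0^1F(z_N(x))\,dx\ \longrightarrow\ \E F=
\begin{cases}6\pi^{-2}|R|\,|I|&\text{if }h=h'=0,\\0&\text{otherwise.}\end{cases}
\]
Implied constants in this section may depend on $F$.

By (i), each coprime pair $(q,q')\in MR$ belongs to exactly two of the arcs $[a/q,a'/q')$ that make up $[0,2)$. Their numerators have the form $(a,a')$ and $(a+q,a'+q')$. On each arc, $t$ runs over $[0,1)$ and $uv\,dx=dt/(2N)$. Hence
\begin{equation}\label{eq:W}
W_N=\frac1{2N}\sum_{\substack{(q,q')\in MR\\ \gcd(q,q')=1}}\ \sum_{\text{two arcs}}\ \int_Ie(h\xi+h'\xi')\,dt .
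\end{equation}
If $h=h'=0$, the claim is (ii).

Otherwise write $(h,h')=d\,(k,k')$ with $d\ge1$ and $k,k'$ coprime. Fix integers $j,j'$ with $kj'-k'j=1$, and put
\[
\begin{pmatrix}A&A'\\Q&Q'\end{pmatrix}:=\begin{pmatrix}a&a'\\q&q'\end{pmatrix}\begin{pmatrix}k&j\\k'&j'\end{pmatrix},
\qquad\text{so that}\quad A'Q-AQ'=1 .
\]
The map $(q,q')\mapsto(Q,Q')$ permutes $\Z^2$ and preserves greatest common divisors. It sends $MR$ to $MR'$, where $R'$ is a fixed parallelogram.

We have $q,q'\gg M$ on $MR$. The only coprime pairs with $Q=0$ are $\pm(k',-k)$, so for large $N$ they do not occur in \eqref{eq:W}. Also $2Qx-A\ll1/M$ by \eqref{eq:t}. Completing the square therefore gives
\[
h\xi+h'\xi'=d\,(Ax-Qx^2)=\frac{dA^2}{4Q}-\frac{d(2Qx-A)^2}{4Q}=\frac{dA^2}{4Q}+O\Big(\frac1N\Big).
\]
The two arcs give values $A$ and $A+Q$, and these are the two solutions modulo $2Q$ of $AQ'\equiv-1\pmod Q$. Thus \eqref{eq:W} becomes
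\[
W_N=\frac{|I|}{2N}\sum_{\substack{(Q,Q')\in MR'\cap\Z^2\\Q\ne0}}G_Q(Q')+O\Big(\frac1N\Big).
\]
Here $|Q|\le CM$ for some constant $C$. For each $Q$, the variable $Q'$ runs over $O(M)$ consecutive integers, since $R'$ is bounded and convex. By Lemmas \ref{l:sum} and \ref{l:omega}, and the bound $\tau(Q)\ll Q^{1/4}$,
\[
W_N\ll\frac1M\sum_{1\le Q\le CM}\Big(\frac{\tau(Q)}{\sqrt Q}+2^{-\omega(Q)/4}\Big)+\frac1N=o(1). \qed
\]

\section{Proof of Proposition \ref{p:void}}

For $0\le\delta\le1$ define the compact set
\[
T_\delta:=\{(r-\delta w,\ 2rw-\delta w^2):\ 1\le r\le\sqrt2,\ w\in J\},
\]
so that $T_0=T(J)$. When $\delta=M^{-3}$, the equation
\[
\Big(\frac yM,\ M(n-y^2)\Big)=(r-\delta w,\ 2rw-\delta w^2)
\]
is equivalent to the pair of equations $y=Mr-w/N$ and $n=Nr^2$. So the point on the left lies in $T_\delta$ exactly when $N\le n\le2N$ and $N(\sqrt n-y)\in J$. Take $y=m+x$ and apply Lemma \ref{l:lattice}. Since translating $J$ only translates $x$ modulo one, we obtain
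\[
\V(|J|,N)=\int_0^1F\big(z_N(x),M^{-3}\big)\,dx,\qquad\text{where}\quad F(z,\delta):=\mathbf 1\big(\Lambda(z)\cap T_\delta=\emptyset\big).
\]

By \eqref{eq:mean}, almost surely $\Lambda(z)$ has no point on the boundary of $T_0$. We check that $F$ is then constant near $(z,0)$. The points of $\Lambda(z)$ in a bounded region are finite in number and move continuously with $z$. There are two cases.

If $\Lambda(z)$ misses $T_0$, it lies at a positive distance from $T_0$. As $T_\delta$ is within $O(\delta)$ of $T_0$, we get $F=1$ near $(z,0)$.

Otherwise $\Lambda(z)$ contains an interior point of $T_0$. For $(X,Y)$ near that point and $\delta$ small, the numbers
\[
r=\sqrt{X^2+\delta Y},\qquad w=\frac{Y}{X+r}
\]
lie in $[1,\sqrt2]$ and $J$ respectively, and $(X,Y)=(r-\delta w,\,2rw-\delta w^2)$. So $F=0$ near $(z,0)$.

By Proposition \ref{p:equi}, the pair $(z_N(x),M^{-3})$ converges in law to $(z,0)$. The proposition now follows from (iii). \qed

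\section{Proof of Proposition \ref{p:pairs}}

For $y\in\R^2$ let $\Phi(y):=|T(J)\cap(T(J')-y)|$. This function is non-negative, continuous and compactly supported, and its integral is $|J|\,|J'|$. Group the pairs $(p,p')$ according to $y=p'-p\in L$ and apply \eqref{eq:mean}. The expectation to be bounded becomes $\E F$, where
\[
F(z):=\sum_{y\in L(z)\setminus\{0\}}\Phi(y).
\]
The function $F$ is non-negative and continuous. Applying Proposition \ref{p:equi} to $\min(F,H)$, letting $H\to\infty$, and using Lemma \ref{l:lattice}, we get
\[
\E F\le\liminf_{N\to\infty}\sum_{(m,k)\neq(0,0)}\int_0^1\Phi\Big(\frac mM,\ M(k-2mx)\Big)\,dx .
\]
The terms with $m=0$ vanish for large $N$. For $m\neq0$, the number $2mx$ is uniformly distributed modulo one. Summing over $k$ therefore leaves
\[
\frac1M\sum_{m\ne0}\int_\R\Phi\Big(\frac mM,Y\Big)\,dY .
\]
This is a Riemann sum, and it tends to $\int_{\R^2}\Phi=|J|\,|J'|$. \qed

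\section{Proof of the Elkies--McMullen theorem}

By Proposition \ref{p:void} the limit $\V(s)$ exists, and it equals $\PP(\Lambda\cap T(J)=\emptyset)$ for every compact interval $J$ of length $s$. In view of Proposition \ref{p:gaps}, it remains to verify \eqref{eq:second}.

Let $\mathcal N=\#(\Lambda\cap T([0,\eps]))$. By \eqref{eq:mean} and Proposition \ref{p:pairs},
\[
\V(\eps)-1+\eps=\E\big(\mathcal N-\mathbf 1_{\mathcal N\ge1}\big)\le\E\,\mathcal N(\mathcal N-1)\le\eps^2 .
\]
Now let $s\ge\eps$. Apply the formula for $\V$ to the intervals $[\eps,s]$, $[0,s]$, $[\eps,s+\eps]$ and $[0,s+\eps]$. By inclusion--exclusion,
\[
\V(s-\eps)-2\V(s)+\V(s+\eps)
\]
is the probability that $\Lambda$ misses $T([\eps,s])$ but meets both $T([0,\eps))$ and $T((s,s+\eps])$. The last two sets are disjoint, so this probability is at most $\eps^2$ by Proposition \ref{p:pairs}. This proves Theorem \ref{thm}. \qed

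\begin{rem}
For the range $0\le n\le N$, replace $[1,\sqrt2]$ by $[0,1]$ wherever it restricts $r$. Then $T(J)$ becomes a triangle of area $|J|$, as in \cite{EM}, and the proof is otherwise unchanged.
\end{rem}

\section{Appendix}

We prove Proposition \ref{p:gaps}. The first half of the argument is standard; compare \cite{M07}.

Let $\nu_N$ be the probability measure that gives mass $1/N$ to each of the rescaled gaps in Theorem \ref{thm}. Its mean is at most one, so the sequence $(\nu_N)$ is tight. The points $s_{n,N}$ cut $\T$ into the $N$ gaps and one further arc. An arc of length $g/N$ contributes $\min(g,s)/N$ to $1-\V(s,N)$. Hence
\[
\int\min(g,s)\,d\nu_N(g)=1-\V(s,N)+O(s/N),
\]
and every weak limit $\nu$ of a subsequence satisfies
\begin{equation}\label{eq:nu}
\int\min(g,s)\,d\nu(g)=1-\V(s)\qquad(s\ge0).
\end{equation}
The right derivative in $s$ of the left side is $\nu((s,\infty))$. So $\V$ determines $\nu$, and the whole sequence $\nu_N$ converges weakly to the probability measure $\nu$.

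To obtain the density, let $\psi_j(g)=\max(\eps-|g-j\eps|,0)$ for integers $j\ge0$. On $[0,\infty)$ we have $\psi_0(g)=\eps-\min(g,\eps)$. For $j\ge1$ and $s=j\eps$ we have
\[
\psi_j(g)=2\min(g,s)-\min(g,s-\eps)-\min(g,s+\eps).
\]
By \eqref{eq:nu} and \eqref{eq:second}, it follows that $\int\psi_j\,d\nu\le\eps^2$ for all $j\ge0$.

Let $f\ge0$ be continuous with compact support. Its piecewise linear interpolants $\eps^{-1}\sum_{j\ge0}f(j\eps)\psi_j$ converge to $f$ uniformly on $[0,\infty)$ as $\eps\to0$. Therefore
\[
\int f\,d\nu\le\lim_{\eps\to0}\ \eps\sum_{j\ge0}f(j\eps)=\int_0^\infty f(g)\,dg .
\]
Thus $\nu$ has a density $P\le1$. Differentiating \eqref{eq:nu} twice gives $P=\V''$ almost everywhere. \qed

\end{document}
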